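\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def \RR {\mathbb R}
\def \E {\mathcal E}
\def \F {\mathcal F}
\def \G {\mathcal G}
\def \J {\mathcal J}
\def \eps {\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the Iteration of John-Type Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Klartag associated with each symmetric convex body $K \subset \RR^n$ a map $u_K$ on ellipsoids whose only fixed point is the L\"owner-John ellipsoid of $K$. We define $u_K$ for all convex bodies and find the best possible lower bound for the volume of $u_K(\E)$ in terms of the volume of $\E$, in every dimension and for every volume. The simplex is extremal. It follows that all orbits converge to the L\"owner-John ellipsoid, at the optimal rate $2n/(3n+1)$. Among symmetric bodies the cross-polytope is extremal and the rate is $1/2$.
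\end{abstract}

\section{Introduction}

Fix $n \geq 2$ and let $B$ be the Euclidean unit ball of $\RR^n$. By a body we mean a compact convex set with interior points; no symmetry is assumed. An ellipsoid is a set $a + RB$, where $a \in \RR^n$ and $R$ is a (symmetric) positive definite matrix. For $\E = a + RB$ and $\F = b + TB$ put
$$ M_{\E}^2(\F) = \frac{1}{n} \tr (R^2 T^{-2}). $$
This is the mean square, over the boundary of $RB$, of the norm whose unit ball is $TB$. It ignores the centers, and it is unchanged when one affine map is applied to both ellipsoids. We write $\J$ for the L\"owner-John ellipsoid of a body $K$, that is, its inscribed ellipsoid of largest volume.

Klartag \cite{K} considered symmetric bodies and centered ellipsoids. He proved that $M_{\E}(\F)$ has a unique minimizer $u_K(\E)$ among the ellipsoids $\F \subset K$, that $u_K$ is continuous, and that $u_K(\E)$ is characterized by an $\E$-isotropic measure on its contact points with $K$. By the theorem of John \cite{J} and Ball \cite{Ball}, the only fixed point of $u_K$ is then $\J$. As we check in Section \ref{conditions}, symmetry is not needed for any of this.

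\begin{proposition} \label{existence}
Let $K \subset \RR^n$ be a body and let $\E = a + RB$ be an ellipsoid. Then $M_{\E}(\F)$ has a unique minimizer $u_K(\E)$ among all ellipsoids $\F \subset K$, and $u_K$ is continuous. An ellipsoid $\F \subset K$ with center $b$ equals $u_K(\E)$ if and only if some measure $\nu$ on $\partial \F \cap \partial K$ satisfies
$$ \int (x-b) \, d\nu(x) = 0, \qquad \int (x-b) \otimes (x-b) \, d\nu(x) = R^2. $$
\end{proposition}

Our subject is the quantitative form of the fixed point theorem: how much closer to $\J$ is $u_K(\E)$ than $\E$? Since $u_K(\E)$ depends only on the shape of $\E$, we may assume that $\E \subset K$. Put
$$ V(\E) = \log \frac{\Vol(\J)}{\Vol(\E)}, \qquad m = \frac{n+1}{n-1}, $$
and for $w \geq 0$,
$$ \Phi(w) = \frac{n+1}{2} \log (1+w) - \frac{n-1}{2} \log (1+mw) = \int_0^w \frac{m x \, dx}{(1+x)(1+mx)}. $$
This is an increasing bijection of $[0,\infty)$, so the equation $\Phi(w(\E)) = V(\E)$ defines a number $w(\E) \geq 0$. It vanishes only for $\E = \J$.

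\begin{theorem} \label{main}
Let $K \subset \RR^n$ be a body, let $\E \subset K$ be an ellipsoid, and let $\F = u_K(\E)$. Then
\begin{equation} \label{main_ineq}
\big(1 + w(\F)\big) \big(1 + m \, w(\F)\big)^2 \leq \big(1 + w(\E)\big) \big(1 + m \, w(\E)\big).
\end{equation}
If $K$ is a simplex, then equality holds throughout a $u_K$-invariant family of ellipsoids on which $w$ takes every value in $[0,\infty)$.
\end{theorem}

Thus, for any starting volume and any number of steps, no body is slower than the simplex. The equality case is computed in Section \ref{simplex}, and (\ref{main_ineq}) is proved in Sections \ref{inscribed} and \ref{slowest}. The next two statements are proved in Section \ref{convergence}. Here $d_H$ is the Hausdorff distance and $u_K^j$ is the $j$-th iterate.

\begin{corollary} \label{rate}
Let $\kappa = 2n/(3n+1)$. For every body $K \subset \RR^n$ and every ellipsoid $\E \subset K$,
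$$ w(u_K(\E)) \leq \kappa \, w(\E), \qquad V(u_K(\E)) \leq \frac{2}{3} V(\E). $$
The ellipsoids $u_K^j(\E)$ converge to $\J$. In coordinates where $\J = B$,
$$ d_H \big( u_K^j(\E), B \big) \leq 4 \delta_j + 8 \delta_j^2, \qquad \text{where } \delta_j = \kappa^j w(\E). $$
In each dimension, neither $2/3$ nor either occurrence of $\kappa$ can be lowered.
\end{corollary}

For symmetric bodies, the setting of \cite{K}, the convergence is faster. Define $h(\E) \geq 0$ by $\Phi_0(h(\E)) = V(\E)$, where
$$ \Phi_0(h) = \frac{n}{2} \log \frac{1 + (n-1)e^h}{n} - \frac{n-1}{2} h. $$

\begin{theorem} \label{symmetric}
Let $K \subset \RR^n$ be a centrally-symmetric body and let $\E \subset K$ be an ellipsoid. Then $h(u_K(\E)) \leq h(\E)/2$. If $K$ is a cross-polytope, then equality holds throughout a $u_K$-invariant family of ellipsoids on which $h$ takes every value in $[0,\infty)$.
\end{theorem}

One might hope to explain the convergence by Banach's fixed point theorem. In Section \ref{contraction} we show that $u_K$ contracts the usual distance between shapes of ellipsoids when $n = 2$, but need not even be uniformly continuous when $n \geq 3$.

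Proposition \ref{existence} uses only standard methods. Weber and Schr\"ocker \cite{WS} proved related uniqueness theorems for non-symmetric bodies, and Grundbacher and Kobos \cite{GK} derived John-type decompositions for many extremal positions. For symmetric $K$, iterating $u_K$ is an instance of the log-det heuristic of Fazel, Hindi and Boyd \cite{FHB}, which replaces a determinant problem by a sequence of trace problems. We know of no earlier estimate for the progress made by $u_K$. One of our extremal ellipsoids is also extremal in a different problem, Zhou's sharp bound \cite{Z} for the L\"owner-John ellipsoid after a central cut. His proof moves the contact points by a Lorentz transformation, and inequality (\ref{lorentz}) below is of the same nature.

\section{Extremality conditions} \label{conditions}

Suppose that $B \subset K$, and let $\nu$ be a measure on $\partial B \cap \partial K$ such that
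\begin{equation} \label{moments}
\int y \, d\nu(y) = 0, \qquad \int y \otimes y \, d\nu(y) = Q,
\end{equation}
with $Q$ positive definite. The total mass of $\nu$ is $\tr Q$. At a contact point $y$ the tangent hyperplane of $B$ supports $K$. Hence every ellipsoid $b + TB \subset K$ satisfies
\begin{equation} \label{support}
|Ty| \leq 1 - \langle b, y \rangle \qquad \text{for all } y \in \partial B \cap \partial K.
\end{equation}
Since $\langle Ty, y \rangle \leq |Ty|$, integration gives
\begin{equation} \label{trace}
\tr (QT) \leq \tr Q.
\end{equation}

\emph{Proof of Proposition \ref{existence}:} The possibly degenerate ellipsoids in $K$ form a compact set. On this set $M_{\E}$ is lower semicontinuous, and it is infinite at the degenerate ones. So a minimizer exists. By affine invariance it is enough to prove the criterion for $\F = B$. Write $Q = R^2$.

Assume that $\nu$ satisfies (\ref{moments}), and let $b + TB \subset K$. We have $x^{-2} \geq 3 - 2x$ for $x > 0$, with equality only at $x = 1$. By (\ref{trace}),
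$$ \tr (Q T^{-2}) \geq 3 \tr Q - 2 \tr (QT) \geq \tr Q, $$
and equality forces $T = Id$. In that case $\langle b, y \rangle \leq 0$ on the support of $\nu$, so (\ref{moments}) gives $\langle Qb, b \rangle = 0$ and $b = 0$. Thus $B$ is the only minimizer.

Conversely, let $B$ be a minimizer. Then $C = \partial B \cap \partial K$ is non-empty. If there is no suitable $\nu$, then $(Q/\tr Q, 0)$ lies outside the convex hull of the compact set $\{ (y \otimes y, y) ; y \in C \}$. Separation gives a symmetric matrix $H$ and a vector $b$ with $\langle Hy, y \rangle + \langle b, y \rangle < \tr(HQ) / \tr Q$ on $C$. After adding a multiple of $Id$ to $H$, the left side is negative on $C$ and the right side is positive. The support function of $\delta b + (Id + \delta H) B$ at a unit vector $y$ equals
$$ 1 + \delta \big( \langle Hy, y \rangle + \langle b, y \rangle \big) + O(\delta^2). $$
For small $\delta > 0$ this is less than $1$ on a fixed neighborhood of $C$. Outside that neighborhood the support function of $K$ exceeds a constant larger than $1$. So this ellipsoid lies in $K$, while $\tr (Q (Id + \delta H)^{-2}) < \tr Q$. This contradiction proves the criterion, and uniqueness follows.

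Finally, if $\E_j \to \E$, then any limit point $\F$ of $u_K(\E_j)$ satisfies $M_{\E}(\F) \leq \lim M_{\E_j}(u_K(\E)) = M_{\E}(u_K(\E))$. Hence $\F = u_K(\E)$. \hfill $\square$

\section{The simplex} \label{simplex}

From now on $k = n-1$. For $w \geq 0$ define $w^* \geq w$ by
$$ (1 + w^*)(1 + m w^*) = (1+w)(1+mw)^2, $$
and define $\Theta : [0,\infty) \to [0,\infty)$ by $\Theta(\Phi(w)) = \Phi(w^*) - \Phi(w)$. Inequality (\ref{main_ineq}) says that $w(\F)^* \leq w(\E)$, or equivalently,
\begin{equation} \label{goal}
V(\E) - V(\F) \geq \Theta(V(\F)).
\end{equation}

Let $\xi_1,\dots,\xi_n$ be unit vectors forming a regular simplex in $\RR^{n-1}$. Put $y_0 = -e_1$ and $y_i = (1/n, \sqrt{1 - n^{-2}} \, \xi_i)$, and let $\Delta = \{ x ; \langle x, y_i \rangle \leq 1 \text{ for } 0 \leq i \leq n \}$. This is a regular simplex with $\J = B$. Let $\G_w$ be the ellipsoid with center $(r-1)e_1$, semi-axis $r$ along $e_1$, and all other semi-axes equal to $\bar r$, where
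$$ r = \frac{1}{1+w}, \qquad \bar r^2 = \frac{1+mw}{1+w}. $$
The next lemma is the equality assertion of Theorem \ref{main}.

\begin{lemma} \label{family}
For all $w \geq 0$ we have $\G_w \subset \Delta$, $V(\G_w) = \Phi(w)$ and $u_{\Delta}(\G_{w^*}) = \G_w$.
\end{lemma}

\emph{Proof:} Let $T = \mathrm{diag}(r, \bar r, \dots, \bar r)$. Since $k \bar r^2 + 2r = n+1$, we have $|Ty_0| = r$ and $|T y_i| = (n+1-r)/n$ for $i \geq 1$. Hence $\G_w$ is inscribed in $\Delta$ and touches all of its facets. Also $\det T = e^{-\Phi(w)}$.

Map $\G_w$ onto $B$ by a translation and $T^{-1}$. The contact points become the vectors $Ty_i / |Ty_i|$, namely $-e_1$ and $(\eps, \sqrt{1-\eps^2} \, \xi_i)$ with $\eps = r/(n+1-r)$. Give mass $\eps$ to the first point and mass $1/n$ to each of the others. This measure is centered, and its second moment matrix is proportional to $\mathrm{diag}(z,1,\dots,1)$, where
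$$ z = \frac{k \eps}{1-\eps} = \frac{1}{1+mw} = \frac{(1+w)(1+mw)}{(1+w^*)(1+mw^*)}. $$
The last expression is the ratio of the squared semi-axes of the image of $\G_{w^*}$. Now apply Proposition \ref{existence}. \hfill $\square$

\begin{lemma} \label{concave}
We have $w \leq \kappa w^*$, and $\Theta' \geq 1/2$ on $(0,\infty)$. If $n \geq 3$, then $\Theta$ is concave.
\end{lemma}

\emph{Proof:} Put $\ell = 1+2m$, so that $\kappa = (1+m)/\ell$. Since $(m+2)(1+m)^2 - \ell^2 = m^3+m+1 > 0$, we have $\kappa^{-2} \leq m+2$. Comparing coefficients gives $(1 + w/\kappa)(1 + mw/\kappa) \leq (1+w)(1+mw)^2$, which is the first claim.

Use $Y = \log [ (1+w)(1+mw)^2 ] = \log [ (1+w^*)(1+mw^*) ]$ as a parameter. Then $1 + \Theta' = A^*/A$, where
$$ A = \frac{d \Phi(w)}{dY} = \frac{mw}{\ell + 3mw}, \qquad A^* = \frac{d \Phi(w^*)}{dY} = \frac{m w^*}{1 + m + 2m w^*}. $$
As $w^* \geq w$ and $\ell \geq \frac{3}{2}(1+m)$, we get $A^*/A \geq 3/2$. Next, with $x = mw$,
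$$ \frac{d \log A}{dY} = \frac{\ell (1+w)(1+x)}{w (\ell + 3x)^2}, \qquad \frac{d \log A^*}{dY} = \frac{(1+m)(1+w)(1+x)^2}{w^* (1+m+2mw^*)^2}, $$
and $(1+m+2mw^*)^2 = (m-1)^2 + 4(m+x)(1+x)^2$. Because $w^* \geq \ell w/(1+m)$, the ratio $A^*/A$ is non-increasing provided that
$$ (1+m)^2 (1+x)(\ell + 3x)^2 \leq \ell^2 \big[ (1+m)^2 + 4 \ell x + 4(m+2) x^2 + 4x^3 \big]. $$
If $n \geq 3$, then $1 < m \leq 2$, and
$$ 4 \ell^2 - (2m+7)(1+m)^2 = (m-1)(3 + 3m - 2m^2) \geq 0. $$
It therefore suffices to check that
$$ (1+x)(\ell+3x)^2 \leq \ell^2 + (2m+7) \big[ \ell x + (m+2) x^2 + x^3 \big]. $$
The right side minus the left side is $(m-1)[(2m+1) x^2 + 2x^3] \geq 0$. \hfill $\square$

\section{An inequality for inscribed ellipsoids} \label{inscribed}

For the sharp result we need a refinement of (\ref{trace}). It is linear in one direction and quadratic in the others, like the relation $k \bar r^2 + 2r = n+1$ in the simplex.

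\begin{lemma} \label{key}
Let $B \subset K$, and let $\nu$ be a measure on $\partial B \cap \partial K$ satisfying (\ref{moments}). Let $0 < q_1 \leq \dots \leq q_n$ be the eigenvalues of $Q$, and put $S = q_2 + \dots + q_n$ and $\eps_0 = q_1/(q_1+S)$. For every ellipsoid $b + TB \subset K$ there are $\tau_1,\dots,\tau_n > 0$ with product $\det T$ such that
\begin{equation} \label{key_ineq}
\eps_0 \sum_{i=2}^n q_i \tau_i^2 + \frac{1-\eps_0}{S} \Big( \sum_{i=2}^n q_i \tau_i \Big)^2 + 2 q_1 \tau_1 \leq S + 2q_1.
\end{equation}
If $T = Q^{1/2}$, then we may take $\tau_i = \sqrt{q_i}$.
\end{lemma}

\emph{Proof:} Let $L = \tr Q$. Choose an orthogonal $U$ for which $W = UTQ$ is positive definite, and let $\omega_1 \leq \dots \leq \omega_n$ be the eigenvalues of $W$. For $y$ in the support of $\nu$ put $x = UTy$ and $\zeta = 1 - \langle b, y \rangle$. By (\ref{support}), $|x| \leq \zeta$. Hence $\tr W = \int \langle x, y \rangle \, d\nu \leq L$.

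Write $b = |b| e$ with $|e| = 1$, and put $Q_e = \langle Qe, e \rangle$ and $W_e = \langle We, e \rangle$. Integrating $|x|^2 \leq \zeta^2$ gives
\begin{equation} \label{quadratic}
\tr (W^2 Q^{-1}) \leq L + |b|^2 Q_e.
\end{equation}
Now decompose $x = x_e e + x_{\perp}$ and $y = y_e e + y_{\perp}$ orthogonally. We have $|x_{\perp}|^2 \leq (\zeta - x_e)(\zeta + x_e)$ and $|y_{\perp}|^2 = (1+y_e)(1-y_e)$, with all four factors non-negative. By the Cauchy-Schwarz inequality and (\ref{moments}),
\begin{align}
(\tr W - W_e)^2 &= \Big( \int \langle x_{\perp}, y_{\perp} \rangle \, d\nu \Big)^2 \nonumber \\
&\leq \int (\zeta - x_e)(1 + y_e) \, d\nu \int (\zeta + x_e)(1 - y_e) \, d\nu \nonumber \\
&= (L - W_e)^2 - |b|^2 Q_e^2. \label{lorentz}
\end{align}
Since $W_e \geq \omega_1$ and $\tr W \leq L$, this yields
$$ |b|^2 Q_e^2 \leq (L - \tr W)(L + \tr W - 2W_e) \leq (L - \omega_1)^2 - \Big( \sum_{i=2}^n \omega_i \Big)^2. $$
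The trace of a product of two symmetric matrices is at least the scalar product of their oppositely ordered spectra. Thus $\tr (W^2 Q^{-1}) \geq \sum_{i=1}^n \omega_i^2 / q_i$. Using (\ref{quadratic}) and $q_1 \leq Q_e$, we obtain
$$ q_1 \Big( \sum_{i=1}^n \frac{\omega_i^2}{q_i} - L \Big) \leq (L - \omega_1)^2 - \Big( \sum_{i=2}^n \omega_i \Big)^2. $$
The terms $\omega_1^2$ cancel. Dividing by $L$ gives (\ref{key_ineq}) with $\tau_i = \omega_i/q_i$, and $\prod \tau_i = \det W / \det Q = \det T$. If $T = Q^{1/2}$, then $W = Q^{3/2}$. \hfill $\square$

\section{No body is slower than the simplex} \label{slowest}

We shall compare the triple $\E, \F, \J$ with a triple $\G_{w^*}, \G_w, B$ in the simplex. It is convenient to describe the latter in coordinates where $\G_w$ is the unit ball. For $0 < z \leq 1$ let $s$ be the positive root of $k s^2 + 2 z^{3/2} s = k + 2z$, and put
$$ t = \sqrt{z} \, s, \qquad v = \sqrt{\frac{k+2z}{k+2}}, \qquad \alpha = \log \frac{v^{k+2}}{z}, \qquad \beta = -\log (t s^k). $$
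Then
\begin{equation} \label{st}
k(s^2 - 1) = 2z(1-t).
\end{equation}
Clearly $s \geq 1$, and so $\sqrt{z} \leq t \leq 1$. By continuity, $t$ takes every value in $(0,1)$ as $z$ runs over $(0,1)$.

\begin{lemma} \label{param}
For all $0 < z \leq 1$ we have $\Theta(\alpha) = \beta$.
\end{lemma}

\emph{Proof:} Define $w$ by $z = 1/(1+mw)$. Then $v^2 = (1+w)/(1+mw)$, so $\alpha = \Phi(w)$. Define $\tilde w$ by $1 + \tilde w = (1+w)/t$. By (\ref{st}),
$$ t(1 + m \tilde w) = m(1+w) - (m-1)t = \frac{1}{z} + \frac{2(1-t)}{k} = \frac{s^2}{z}. $$
Hence $(1 + \tilde w)(1 + m \tilde w) = (1+w)/z^2$, that is, $\tilde w = w^*$. Therefore $\Phi(w^*) - \Phi(w) = -\frac{k+2}{2} \log t - \frac{k}{2} \log (s^2/t) = \beta$. \hfill $\square$

\medskip For $0 < z < 1$ put $c = \Theta'(\alpha) > 0$, and
$$ \eps = \frac{z}{k+z}, \qquad D = k s^2 + zt = k + 2z - zt, \qquad \theta = \frac{n s^2}{D} \geq 1. $$
Differentiating in $z$ gives $s'/s = (2-3t)/(2D)$ and $\alpha' = -k(1-z)/(z(k+2z))$. Since $\beta = -\frac{1}{2} \log z - n \log s$ and $c = \beta'/\alpha'$, we find
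\begin{equation} \label{slope}
2c(1-z) = \frac{k+2z}{k} \Big( 1 + \frac{nz(2-3t)}{D} \Big).
\end{equation}
For $\sigma, Z > 0$ define
\begin{gather*}
p(\sigma) = \eps (\sigma^2 - 1) + 2(1-\eps)(\sigma - 1), \\
g(Z) = Z \, p(\sqrt{Z}), \qquad \varphi(Z) = \max_{\sigma > 0} \Big[ \log \sigma - \frac{Z}{2} \, p(\sigma) \Big].
\end{gather*}
The theorem will be reduced to the following inequality in one variable.

\begin{lemma} \label{scalar}
Let $n \geq 3$ and $0 < z < 1$. For all $Z \geq z$,
$$ f(Z) := Z - 1 - \log Z + \theta \big( g(Z) - Z + 1 \big) - 2c \, \varphi(Z) \geq 0. $$
\end{lemma}

\emph{Proof:} The maximum defining $\varphi(Z)$ is attained at the positive root $\sigma$ of $\eps \sigma^2 + (1-\eps) \sigma = 1/Z$. Thus $\varphi(1) = 0 = f(1)$, and
$$ 1 - \frac{1}{Z} = (1-\sigma)(1 + \eps \sigma), \qquad 2 \varphi'(Z) = -p(\sigma) = (1-\sigma)(2 - \eps + \eps \sigma). $$
Also $g'(Z) - 1 = 2 \eps (Z-1) + 3(1-\eps)(\sqrt{Z} - 1)$. Consequently
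\begin{equation} \label{derivative}
f'(Z) = \Big( 1 - \frac{1}{Z} \Big) \Big( N(Z) - \frac{2c}{1+\eps} \, \psi(Z) \Big),
\end{equation}
where
$$ N(Z) = 1 + \theta Z \Big( 2 \eps + \frac{3(1-\eps)}{1 + \sqrt{Z}} \Big), \qquad \psi(Z) = 1 + \frac{\eps (1-\eps)(1-\sigma)}{2(1 + \eps \sigma)}. $$
It is enough to show that the second factor in (\ref{derivative}) is non-negative for $Z \geq z$. We first prove that
\begin{equation} \label{endpoint}
N(z) \geq \frac{2c}{1+\eps}.
\end{equation}
Put $\rho = \sqrt{z}$ and $\delta = 1 - \rho$. By the definition of $N$ and by (\ref{slope}),
\begin{align*}
(1-z) \big( N(z) - 1 \big) &= \frac{nz}{D} \cdot \frac{s^2 \delta \, (3k + 4z - 2z\delta)}{k+z}, \\
(1-z) \Big( \frac{2c}{1+\eps} - 1 \Big) &= \frac{nz}{kD} \big( D + (k+z)(2-3t) \big) = \frac{nz}{D} \cdot \frac{(3k+4z)(1-t)}{k}.
\end{align*}
So, with $X = k s^2 \delta/(1-t)$, inequality (\ref{endpoint}) reads
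$$ X (3k + 4z - 2z\delta) \geq (k+z)(3k+4z). $$
We have $\delta = (1-t) + \rho(s-1)$. By (\ref{st}) and $k \geq 2$,
$$ s - 1 = \frac{2z(1-t)}{k(s+1)} \leq \frac{\delta}{2}, $$
so that $2/(s+1) \geq 1 - \delta/4$. Using (\ref{st}) again,
$$ X = 2z\delta + \frac{k \delta}{1-t} = 2z\delta + k + \frac{2 \rho z}{s+1} \geq k + z + \frac{3}{4} z \delta. $$
Therefore
\begin{align*}
X (3k+4z-2z\delta) - (k+z)(3k+4z) &\geq z \delta \Big( \frac{3}{4}(3k+2z) - 2(k+z) \Big) \\
&= \frac{z \delta (k - 2z)}{4} \geq 0,
\end{align*}
and (\ref{endpoint}) follows.

The function $N$ is increasing. If $z \leq Z \leq 1$, then $\sigma \geq 1$ and $\psi(Z) \leq 1$, so (\ref{endpoint}) suffices. If $Z \geq 1$, then $0 \leq 1 - \sigma \leq 1 - 1/Z \leq 2(\sqrt{Z} - 1)$, and hence $\psi(Z) \leq 1 + (\sqrt{Z}-1)/4$. In this range $N(Z) - 1 \geq \sqrt{Z} \, (N(1) - 1)$, and $N(1) \geq 2$. Thus
$$ N(Z) \geq N(1) \Big( 1 + \frac{\sqrt{Z} - 1}{2} \Big) \geq N(z) \, \psi(Z), $$
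and again (\ref{endpoint}) suffices. \hfill $\square$

\medskip \emph{Proof of Theorem \ref{main}:} It remains to prove (\ref{goal}). After an affine map, $\F = B$ and $\E$ is a translate of $Q^{1/2} B$, with $Q$ positive definite. Proposition \ref{existence} supplies a measure satisfying (\ref{moments}). We use the notation of Lemma \ref{key}, which we apply to two ellipsoids. For $\E$ we have $\tau_i = \sqrt{q_i}$ and $\log \prod \tau_i = V(\F) - V(\E)$. For $\J$ we have $\log \prod \tau_i = V(\F)$.

Suppose first that $n = 2$, and take $z = q_1/q_2$. Then (\ref{key_ineq}) reads $\tau_2^2 + 2z \tau_1 \leq 1 + 2z$. For $\J$, the arithmetic-geometric mean inequality gives $\tau_1 \tau_2 \leq v^3/z$, so $V(\F) \leq \alpha$. For $\E$ we have $\tau_1 = \sqrt{z} \, \tau_2$, whence $\tau_2 \leq s$ and $V(\E) - V(\F) \geq \beta$. Since $\Theta$ is increasing, Lemma \ref{param} gives (\ref{goal}).

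Now let $n \geq 3$. By (\ref{trace}), $\tr Q^{3/2} \leq \tr Q$, so $q_1 \leq 1$. If $q_1 = 1$, then $Q = Id$ and $V(\E) = V(\F)$. Both then vanish, because (\ref{trace}) gives $\det T \leq 1$ for every inscribed ellipsoid. So assume $q_1 < 1$, and choose $z \in (0,1)$ with $t = \sqrt{q_1}$. In the rest of the proof all sums run over $2 \leq i \leq n$. Put $Z_i = q_i/s^2$, and note that $Z_i \geq q_1/s^2 = z$. Then
\begin{equation} \label{gain}
V(\E) - V(\F) - \beta = -\frac{1}{2} \sum \log Z_i.
\end{equation}

\smallskip \emph{Step 1: a linear constraint.} By the Cauchy-Schwarz inequality,
\begin{equation} \label{CS}
\sum q_i \tau_i^2 \geq \frac{1}{S} \Big( \sum q_i \tau_i \Big)^2 \geq 2 \lambda \sum q_i \tau_i - \lambda^2 S \qquad (\lambda > 0).
\end{equation}
For $\E$, the middle term is at least $S^2/k$ by the power mean inequality. So (\ref{key_ineq}) and (\ref{st}) give
$$ S^2/k - S \leq 2t^2(1-t) = k(s^4 - s^2). $$
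Hence $S \leq k s^2$, which means that $\eps_0 \geq \eps$. By (\ref{CS}) we may therefore replace $\eps_0$ by $\eps$ in (\ref{key_ineq}), for any inscribed ellipsoid, and then linearize the square. Dividing by $\lambda^2 s^2$ gives
\begin{equation} \label{linear}
\sum Z_i \, p(\tau_i/\lambda) + (1 - \lambda^{-2}) \sum Z_i + \frac{2z(\tau_1 - 1)}{\lambda^2} \leq 0 \qquad (\lambda > 0).
\end{equation}

\smallskip \emph{Step 2: the ellipsoid $\E$.} Take $\lambda = s$ and put $\eta = 1 - s^{-2}$. Here $\tau_1 = t$, and $\tau_i/\lambda = \sqrt{Z_i}$ for $i \geq 2$. By (\ref{st}) the last term of (\ref{linear}) is $-k\eta$. Thus
\begin{equation} \label{forE}
\sum \big[ g(Z_i) + \eta (Z_i - 1) \big] \leq 0.
\end{equation}

\smallskip \emph{Step 3: the ellipsoid $\J$.} Take $\lambda = v$ and put $\gamma = (v^{-2} - 1)/2 = (1-z)/(k+2z)$. Let $\sigma_1 = z \tau_1/v^2$, and $\sigma_i = \tau_i/v$ for $i \geq 2$. Since $2z/v^2 = 2 - 2k\gamma$, inequality (\ref{linear}) becomes
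$$ \sigma_1 - 1 \leq \sum \Big[ \gamma (Z_i - 1) - \frac{Z_i}{2} \, p(\sigma_i) \Big]. $$
Moreover $V(\F) - \alpha = \log \sigma_1 + \sum \log \sigma_i$, and $\log \sigma_1 \leq \sigma_1 - 1$. Hence
\begin{equation} \label{forJ}
V(\F) - \alpha \leq \sum \big[ \varphi(Z_i) + \gamma (Z_i - 1) \big].
\end{equation}

\smallskip \emph{Step 4: conclusion.} By (\ref{slope}) and (\ref{st}),
$$ 1 + 2c\gamma = \frac{n \big( k + 4z(1-t) \big)}{kD} = \frac{n(2s^2 - 1)}{D} = \theta (1+\eta). $$
Combining (\ref{gain}), (\ref{forE}) and (\ref{forJ}) with the weights $2$, $\theta$ and $2c$, we get
$$ 2 \big( V(\E) - V(\F) - \beta \big) - 2c \big( V(\F) - \alpha \big) \geq \sum f(Z_i). $$
The right side is non-negative by Lemma \ref{scalar}. Finally, $\Theta$ is concave by Lemma \ref{concave}, so
$$ V(\E) - V(\F) \geq \Theta(\alpha) + \Theta'(\alpha) \big( V(\F) - \alpha \big) \geq \Theta(V(\F)). $$
\hfill $\square$

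\section{Convergence} \label{convergence}

To pass from volumes to distances we use a stability estimate. Estimates of this type are well known (see e.g. \cite[Lemma 6.2]{IN}); we prove a version with explicit constants.

\begin{lemma} \label{stability}
If $\J = B$ and $\E \subset K$ is an ellipsoid, then $d_H(\E, B) \leq 5V(\E) + 3 \sqrt{V(\E)}$.
\end{lemma}

\emph{Proof:} Write $\E = b + (Id + H)B$ and $V = V(\E)$, and let $\|H\|$ be the Hilbert-Schmidt norm. By John's theorem there is a contact measure satisfying (\ref{moments}) with $Q = Id$. By (\ref{support}), the function $\chi(y) = -\langle b, y \rangle - \langle Hy, y \rangle$ is non-negative on its support. Its integral is $-\tr H$. If $\lambda_i$ are the eigenvalues of $H$, then
$$ V = -\tr H + \sum_{i=1}^n \big( \lambda_i - \log(1+\lambda_i) \big) \geq \int \chi \, d\nu + \frac{\|H\|^2}{2(1 + \|H\|)}. $$
Hence $\int \chi \, d\nu \leq V$ and $\|H\| \leq 2V + \sqrt{2V}$. Furthermore,
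$$ |b|^2 = \int \langle b, y \rangle^2 d\nu = -\int \langle b, y \rangle \big( \chi(y) + \langle Hy, y \rangle \big) d\nu \leq |b| \big( V + \|H\| \big). $$
The lemma follows, since $d_H(\E,B) \leq |b| + \|H\|$. \hfill $\square$

\medskip \emph{Proof of Corollary \ref{rate}:} The two one-step bounds follow from Theorem \ref{main}, its equivalent form (\ref{goal}), and Lemma \ref{concave}. As $\Phi(w) \leq m w^2/2 \leq 3w^2/2$, we have $V(u_K^j(\E)) \leq 3 \delta_j^2/2$, and Lemma \ref{stability} gives the distance estimate.

For optimality we use Lemma \ref{family}. As $w \to \infty$ we have $\Phi(w)/\Phi(w^*) \to 2/3$, and as $w \to 0$ we have $w/w^* \to \kappa$. Since $d_H(\G_w, B) \geq w/(1+w)$, it follows that $d_H(u_{\Delta}^j(\G_w), B)^{1/j} \to \kappa$ for every $w > 0$. \hfill $\square$

\medskip \emph{Proof of Theorem \ref{symmetric}:} Let $K = -K$. By uniqueness, $\J$ and $\F = u_K(\E)$ are centered at the origin. By convexity the centered translate of $\E$ lies in $K$. So we may assume that $\F = B$ and $\E = Q^{1/2} B$. For any ellipsoid $TB \subset K$, squaring and integrating (\ref{support}) gives
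\begin{equation} \label{trace_sym}
\tr (Q T^2) \leq \tr Q.
\end{equation}
Put $\Lambda(Q) = \frac{n}{2} \log (\tr Q / n) - \frac{1}{2} \log \det Q$. Apply (\ref{trace_sym}) to $\J$, together with the arithmetic-geometric mean inequality, and then to $\E$. We obtain
$$ V(\F) \leq \Lambda(Q), \qquad V(\E) - V(\F) = -\frac{1}{2} \log \det Q \geq \Lambda(Q^2) - \Lambda(Q). $$
Write $\Lambda(Q) = \Phi_0(h)$ with $h \geq h(\F)$. We claim that $\Lambda(Q^2) \geq \Phi_0(2h)$.

This is an elementary fact about means. We may assume $h > 0$ and, as $\Lambda$ is scale invariant, $\tr Q = n$. Let $y = e^h x$ and $x + ky = n$. The eigenvalues $q_i$ of $Q$ have the same sum and product as $(x,y,\dots,y)$, and $\Lambda(\mathrm{diag}(x,y,\dots,y)^2) = \Phi_0(2h)$. So we must show that $\sum_{i=1}^n q_i^2 \geq x^2 + k y^2$. The function $q((n-q)/k)^k$ increases on $(0,1]$, and its value at $q_i$ is at least $\det Q = x y^k$. Hence $q_i \geq x$ for all $i$. Let $P$ be the quadratic polynomial that agrees with $\log$ at $x$, and to first order at $y$. Its leading coefficient is negative because $\log'' < 0$. Also $P \leq \log$ on $[x,\infty)$, by the interpolation error formula, because $\log''' > 0$. Thus $\sum_{i=1}^n P(q_i) \leq \log \det Q = P(x) + kP(y)$, and the claim follows.

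Since $\Phi_0$ is convex and increasing, $\Phi_0(2h) - \Phi_0(h)$ increases with $h$. Therefore
$$ V(\E) \geq \Phi_0(h(\F)) + \Phi_0(2h) - \Phi_0(h) \geq \Phi_0(2h(\F)), $$
as required.

For equality take $K = \{ x ; \sum |x_i| \leq \sqrt{n} \}$, for which $\J = B$. A centered coordinate ellipsoid with squared semi-axes $p_i$ lies in $K$ exactly when $\sum p_i \leq n$. By symmetry and uniqueness, $u_K$ maps the coordinate ellipsoid with squared semi-axes $q_i$ to the one minimizing $\sum q_i/p_i$. For this minimizer $\sum p_i = n$ and $p_i$ is proportional to $\sqrt{q_i}$. So on the family with squared semi-axes $(x, e^h x, \dots, e^h x)$ of sum $n$, where $V = \Phi_0(h)$, the map $u_K$ halves $h$. \hfill $\square$

\medskip \emph{Remark:} As $\Phi_0(h) \leq h^2/4$, Lemma \ref{stability} shows that for symmetric $K$ with $\J = B$, the distance from $u_K^j(\E)$ to $B$ is at most $2\delta + 2\delta^2$, where $\delta = 2^{-j} h(\E)$. The cross-polytope shows that the rate $1/2$ is optimal.

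\section{Contraction holds only in the plane} \label{contraction}

For $\E = a + RB$ and $\E' = a' + R'B$, let $d(\E,\E')$ be the ratio of the largest to the smallest singular value of $R^{-1} R'$. Then $\log d$ is an affinely invariant metric on ellipsoids modulo translations and dilations.

\begin{proposition}
If $K \subset \RR^2$ is a body, then for all ellipses $\E, \E'$,
$$ d(u_K(\E), u_K(\E')) \leq d(\E,\E')^{2/3}. $$
For symmetric $K$ the exponent may be replaced by $1/2$. Both exponents are optimal. For every $n \geq 3$ there is a symmetric polytope $K \subset \RR^n$ for which $u_K$ is not uniformly continuous with respect to $\log d$.
\end{proposition}

\emph{Proof:} Let $n = 2$. We may assume that $u_K(\E) = B$ and $u_K(\E') = b + \mathrm{diag}(t_1,t_2) B$, with $t_1 > t_2$. Let $a_i$ and $a_i'$ be the diagonal entries of $R^2$ and $(R')^2$. Apply (\ref{trace}) in these coordinates, and again in coordinates where $u_K(\E') = B$:
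$$ a_1 (t_1 - 1) \leq a_2 (1 - t_2), \qquad a_2' t_2^{-3} (1 - t_2) \leq a_1' t_1^{-3} (t_1 - 1). $$
These inequalities force $t_2 < 1 < t_1$. Multiplying them gives
$$ \Big( \frac{t_1}{t_2} \Big)^3 \leq \frac{a_1'/a_1}{a_2'/a_2} \leq d(\E,\E')^2. $$
For symmetric $K$ we use (\ref{trace_sym}) instead, and get $(t_1/t_2)^4$ on the left. Optimality is shown by the pairs $(\G_{w^*}, B)$ with $w \to \infty$, and by the family in the cross-polytope.

For $n \geq 3$ let $K$ be defined by $|x_1| + |x_2| \leq \sqrt{2}$, $|x_1| + |x_3| \leq 1$, and $|x_i| \leq 1$ for $i \geq 4$. As before, $u_K$ acts on the squared semi-axes of coordinate ellipsoids by minimizing $\sum q_i/p_i$. The constraints are now $p_1 + p_2 \leq 2$, $p_1 + p_3 \leq 1$, and $p_i \leq 1$ for $i \geq 4$. For $0 < \delta < 1$ and $\lambda > 0$, the Lagrange conditions of this convex problem show that
$$ q = \big( (1+\lambda)(1-\delta)^2, (1+\delta)^2, \lambda \delta^2, 1, \dots, 1 \big) $$
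is mapped to $p = (1-\delta, 1+\delta, \delta, 1, \dots, 1)$. Take $(\delta,\lambda) = (x, x^3)$ for $\E$ and $(\delta, \lambda) = (x^2, x)$ for $\E'$. As $x \to 0$ we have $d(\E,\E') \to 1$, while $d(u_K(\E), u_K(\E')) \to \infty$. \hfill $\square$

\begin{thebibliography}{FHB}

\bibitem[B]{Ball} K. Ball, Ellipsoids of maximal volume in convex bodies. Geom. Dedicata 41 (1992), 241--250.

\bibitem[FHB]{FHB} M. Fazel, H. Hindi, S. Boyd, Log-det heuristic for matrix rank minimization with applications to Hankel and Euclidean distance matrices. Proc. American Control Conference, vol. 3 (2003), 2156--2162.

\bibitem[GK]{GK} F. Grundbacher, T. Kobos, John-type decompositions for affinely-optimal positions of convex bodies. arXiv:2602.14847.

\bibitem[IN]{IN} G. Ivanov, M. Nasz\'odi, Functional John ellipsoids. J. Funct. Anal. 282 (2022), 109441; arXiv:2006.09934.

\bibitem[J]{J} F. John, Extremum problems with inequalities as subsidiary conditions. Studies and Essays Presented to R. Courant on his 60th Birthday, Interscience, New York (1948), 187--204.

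\bibitem[K]{K} B. Klartag, On John-type ellipsoids. Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1850, Springer (2004), 149--158; arXiv:math/0312065.

\bibitem[WS]{WS} M. J. Weber, H.-P. Schr\"ocker, Davis' convexity theorem and extremal ellipsoids. arXiv:0907.1158.

\bibitem[Z]{Z} L. Zhou, Sharp volume contraction of a centrally cut John ellipsoid. arXiv:2611.29323.

\end{thebibliography}

\end{document}
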